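# An elementary proof of the existence theorem for Riesz equilibrium measures on unbounded conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragnev, Orive, Saff and Wielonsky showed that $-|x|^{-s}$ is the critical behaviour at infinity of an external field for the Riesz $s$-energy problem on an unbounded conductor. We give a short proof of their theorem in full generality. It uses only measure theory and, for the nonexistence statement, the maximum principle for the Laplacian. We allow mass to escape to infinity, and show that any lost mass would lower the energy if it were put back on one well-chosen dyadic shell.

## 1. The theorem

Fix $d\ge2$ and $0<s<d$. Measures are finite, positive and Borel unless stated otherwise, and $\|\mu\|$ denotes total mass. Put
$$U^\mu(x)=\int\frac{d\mu(y)}{|x-y|^s},\qquad I(\mu)=\int U^\mu\,d\mu .$$
The capacity $\operatorname{cap}E$ of a Borel set $E\subset\mathbb R^d$ is the supremum of $1/I(\sigma)$ over probability measures $\sigma$ with compact support in $E$. The set $E$ is *thin* (at infinity) if
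$$\sum_{k\ge1}2^{-ks}\operatorname{cap}E_k<\infty,\qquad E_k=E\cap\{2^k\le|x|<2^{k+1}\}.$$

Let $\Sigma\subset\mathbb R^d$ be closed and not thin. Let $Q:\Sigma\to(-\infty,\infty]$ be lower semicontinuous, with a finite limit $Q(\infty)$ as $|x|\to\infty$ in $\Sigma$. A *minimizer* is a probability measure on $\Sigma$ that minimizes
$$J(\mu)=I(\mu)+2\int Q\,d\mu$$
among all such measures. The infimum is finite, because $Q$ is bounded below and is bounded outside a large ball, where $\Sigma$ still has positive capacity.

**Theorem 1** ([1, Theorem 2.4]). *Put $q(x)=|x|^s\,(Q(x)-Q(\infty))$ for $x\in\Sigma\setminus\{0\}$.*

*(i) A minimizer exists if $q(x)\le-1$ for all large $|x|$. One also exists if, for some thin set $P$,*
$$\lim_{|x|\to\infty,\ x\in\Sigma\setminus P}q(x)\le-1 .$$

*(ii) If $L=\lim_{|x|\to\infty}q(x)$ exists in $[-\infty,\infty]$ and there is a minimizer with unbounded support, then $L=-1$.*

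*(iii) If $s\ge d-2$ and $q\ge-c$ everywhere, for some $c<1$, then there is no minimizer.*

### Previous work

To my knowledge, the only earlier proof of the whole theorem is the original one in [1]. It runs as follows.

- For (i), the problem is moved to a sphere in $\mathbb R^{d+1}$ by a Kelvin transform and solved on truncated conductors. The lower envelope theorem and the principle of descent are used to pass to the limit in the Frostman inequalities. Fine continuity of potentials recovers the mass, and positive definiteness of the kernel identifies the limit as a minimizer.
- Part (ii) rests on the theorem of Kurokawa and Mizuta [2] on limits of potentials outside thin sets.
- Part (iii) uses a monotonicity theorem for the Robin constant, derived from the domination principle and the principle of positivity of mass. It also needs the solution for $Q=-|x|^{-s}$, obtained either from conservation of mass under balayage [3] or from regularity at a non-thin point.

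Zorii [4, 5, 6] later found necessary and sufficient conditions for existence, on more general conductors, when $Q$ is itself a potential. Her proofs use the completeness of the cone of measures of finite energy, together with inner balayage or pseudo-balayage. Shu [8] gave an almost necessary and sufficient condition for continuous fields on $\mathbb R^d$ and on half-space-type domains, when $s>d-2$. These results go further in their settings, but they do not contain Theorem 1.

### What is new

The contribution is the proof in Sections 2 and 3. It quotes no result of Riesz potential theory. It needs no truncated problems, quasi-everywhere statements, fine topology, balayage or positive definiteness. A single test measure, found by comparing a convergent series with a divergent one (Lemma 2), gives (i) and (ii). The same measure reduces (iii) to the ordinary maximum principle.

The proof also gives (i) under a weaker hypothesis (Remark 4). As a supplement, Section 4 uses a test measure to prove the compactness theorem of [1] for weakly admissible fields.

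Several ingredients are classical.

- Relaxing the constraint to $\|\mu\|\le1$ is standard in ionization problems; see for example [9]. Pseudo-balayage [5] also drops the mass constraint.
- Splitting a potential into near and far parts on dyadic shells is the usual Wiener-type device. Lemma 2 is an integrated substitute for the theorem of [2], and is related to [7].
- Inequality (1) below is the usual route to Ugaheri's weak maximum principle [10, Theorem 1.5].
- Lemma 3 is an inverted form of Frostman's maximum principle, and we include its classical proof. The first variation argument goes back to Gauss and Frostman.

## 2. Two lemmas

We use three elementary facts.

First, potentials are lower semicontinuous by Fatou's lemma, and $\int U^\mu d\tau=\int U^\tau d\mu$ by Tonelli's theorem.

Second, bounded Borel sets are thin, and a union of two thin sets is thin. Indeed, a probability measure on $A\cup B$ gives mass at least $1/2$ to $A$ or to $B$. Restricting it to compact subsets of that set and normalizing shows that $\operatorname{cap}(A\cup B)\le4(\operatorname{cap}A+\operatorname{cap}B)$.

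Third, if $K$ is compact and $p$ is a point of $K$ nearest to $x\in\mathbb R^d$, then
$$|p-y|\le|p-x|+|x-y|\le2|x-y|\qquad(y\in K).\tag{1}$$

**Lemma 2.** *Let $E$ be a Borel set that is not thin, and let $\|\mu\|<c$. There is a probability measure $\tau$ of finite energy, with compact support in $E\setminus\{0\}$, such that*
$$\int U^\mu\,d\tau<c\int|x|^{-s}\,d\tau(x).$$

*Proof.* Put $\varepsilon=(c-\|\mu\|)/2$ and $\delta=4^{-s-1}\varepsilon$. Let $\mu_k$ be the restriction of $\mu$ to the enlarged shell $\{2^{k-1}\le|y|<2^{k+2}\}$.

*The far part.* If $x\in E_k$ and $y$ lies outside the enlarged shell, then $|x-y|\ge|x|/2$. Hence
$$|x|^sU^{\mu-\mu_k}(x)\le\int\min\Big(2,\frac{|x|}{|x-y|}\Big)^s d\mu(y).$$
By dominated convergence, the right side tends to $\|\mu\|$ as $|x|\to\infty$. So for all large $k$,
$$U^{\mu-\mu_k}(x)\le(c-\varepsilon)|x|^{-s}\qquad(x\in E_k).\tag{2}$$

*Choice of the shell.* We have $\sum\|\mu_k\|\le3\|\mu\|<\infty$, whereas $\sum2^{-ks}\operatorname{cap}E_k=\infty$. Therefore $\|\mu_k\|<\delta\,2^{-ks}\operatorname{cap}E_k$ for infinitely many $k$. Fix such a $k$ for which (2) holds. By the definition of capacity, there is a probability measure $\sigma$ of finite energy, with compact support in $E_k$, such that
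$$\|\mu_k\|\,I(\sigma)<\delta\,2^{-ks}.$$

*The near part.* The set $K=\{x\in\operatorname{supp}\sigma:U^\sigma(x)\le2I(\sigma)\}$ is compact, and $\sigma(K)\ge1/2$ by Markov's inequality. Let $\tau=\sigma|_K/\sigma(K)$. Then $U^\tau\le4I(\sigma)$ on $K$. So $I(\tau)<\infty$, and (1) gives $U^\tau\le2^{s+2}I(\sigma)$ on all of $\mathbb R^d$. Consequently
$$\int U^{\mu_k}d\tau=\int U^\tau d\mu_k\le2^{s+2}I(\sigma)\|\mu_k\|<\varepsilon\,2^{-(k+1)s}\le\varepsilon\int|x|^{-s}d\tau .$$
Adding the $\tau$-integral of (2) finishes the proof. ∎

The second lemma is needed only for part (iii).

**Lemma 3.** *Let $s\ge d-2$ and $c>0$. If $\mu$ is concentrated on $A=\{x\ne0:|x|^sU^\mu(x)\le c\}$, then $\|\mu\|\le c$.*

*Proof.* Since $U^\mu$ is finite on $A$, the functions
$$T_r(x)=\int_{|x-y|<r}|x-y|^{-s}\,d\mu(y)$$
decrease to $0$ on $A$ as $r\downarrow0$. By Egorov's theorem, the convergence is uniform on compact sets $K\subset A$ with $\mu(K)$ arbitrarily close to $\|\mu\|$. It suffices to show that $\mu(K)\le c$ for such a $K$.

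Put $\lambda=\mu|_K$. By (1), for every $x\in\mathbb R^d$,
$$0\le U^\lambda(x)-\int\max(|x-y|,r)^{-s}\,d\lambda(y)\le2^s\sup_KT_{2r}.$$
Thus $U^\lambda$ is a uniform limit of continuous functions, and so is continuous.

Write $x^*=x/|x|^2$, so that $|x^*-y^*|=|x-y|/(|x||y|)$. The function
$$u(z)=\int|y|^{-s}\,|z-y^*|^{-s}\,d\lambda(y)$$
satisfies $u(x^*)=|x|^sU^\lambda(x)$ for $x\neq0$, and $u(0)=\mu(K)$. It is smooth off the compact set $K^*=\{y^*:y\in K\}$, which does not contain $0$. Hence $u$ is continuous on $\mathbb R^d$, is at most $c$ on $K^*$, and tends to $0$ at infinity. Off $K^*$ we have $\Delta u\ge0$, because
$$\Delta|z|^{-s}=s(s+2-d)|z|^{-s-2}\ge0 .$$
The maximum principle gives $\mu(K)=u(0)\le c$. ∎

## 3. Proof of Theorem 1

Subtracting a constant from $Q$, assume $Q(\infty)=0$. For $c>0$ let
$$E(c)=\{x\in\Sigma\setminus\{0\}:Q(x)\le-c|x|^{-s}\}.$$
The field $Q$ is bounded on $E(c)$, so Lemma 2 gives the following.

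> $(\ast)$ If $E(c)$ is not thin and $\|\mu\|<c$, then some probability measure $\tau$ on $\Sigma$ satisfies $J(\tau)<\infty$ and $\int(U^\mu+Q)\,d\tau<0$.

### Proof of (i)

We first minimize $J$ over measures on $\Sigma$ of mass *at most* one. Putting the missing mass at $\infty$ identifies these with the probability measures on the compact space $\Sigma\cup\{\infty\}$. Define the kernel to be $0$ when either argument is $\infty$, so that $J$ is unchanged. The extended kernel and $Q$ are lower semicontinuous and bounded below. Hence $J$ is weakly lower semicontinuous on a weakly compact set. It attains its minimum at some $\mu$, and $J(\mu)\le J(0)=0$.

Suppose $\|\mu\|<1$, and choose $c$ with $\|\mu\|<c<1$. Under either hypothesis of (i), $\Sigma\setminus E(c)$ is thin, so $E(c)$ is not. Take $\tau$ from $(\ast)$. For small $t>0$ the measure $\mu+t\tau$ has mass at most one, and
$$J(\mu+t\tau)=J(\mu)+2t\int(U^\mu+Q)\,d\tau+t^2I(\tau)<J(\mu).$$
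This is a contradiction. So $\|\mu\|=1$, and $\mu$ is a minimizer. ∎

### The first variation

Now let $\mu$ be any minimizer, with support $S$. Put $V=U^\mu+Q$ and $F=\int V\,d\mu$, which is finite. For every probability measure $\tau$ on $\Sigma$ with $J(\tau)<\infty$,
$$\int V\,d\tau\ge F.\tag{3}$$
This is trivial if the integral is infinite. Otherwise $J((1-t)\mu+t\tau)$ is a polynomial in $t$ whose derivative at $0$ is $2(\int V\,d\tau-F)$, and minimality makes this derivative nonnegative.

The set $\{V<F\}$ is $\mu$-null, since otherwise the normalized restriction of $\mu$ to it would violate (3). As $F$ is the $\mu$-mean of $V$, it follows that $V=F$ holds $\mu$-almost everywhere. By lower semicontinuity, $V\le F$ on $S$.

Next apply Lemma 2 with $c=2$ and $E=\Sigma\cap\{|x|\ge R\}$, for large $R$. Inserting the resulting $\tau$ in (3) gives $F\le2R^{-s}+\sup_EQ$. The right side tends to $0$ as $R\to\infty$. Therefore
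$$U^\mu+Q\le F\le0\quad\text{on }S.\tag{4}$$

### Proof of (ii)

Choose $x_n\in S$ with $|x_n|\to\infty$. By (4) and Fatou's lemma,
$$-L\ge\liminf_n|x_n|^sU^\mu(x_n)\ge1 .$$
Also $Q(x_n)\le F\le0$ and $Q(x_n)\to0$, so $F=0$.

If $L<-1$, choose $c$ with $1<c<-L$. Then $\Sigma\setminus E(c)$ is bounded, so $E(c)$ is not thin. Now $(\ast)$ gives $\tau$ with $\int V\,d\tau<0=F$, contradicting (3). Hence $L=-1$. ∎

### Proof of (iii)

We may assume $0<c<1$. Suppose a minimizer $\mu$ exists. It has no atom at $0$, since its energy is finite. By (4),
$$|x|^sU^\mu(x)\le-q(x)\le c\qquad(x\in S\setminus\{0\}).$$
Lemma 3 gives $1=\|\mu\|\le c$, a contradiction. ∎

This completes the proof of Theorem 1.

**Remark 4.** The proof of (i) needs only that $E(c)$ is not thin for each $c\in(0,1)$. The proof of (ii) shows that the support is compact as soon as $E(c)$ is not thin for one $c>1$. So the field need only be attractive on some non-thin set, rather than everywhere outside a thin set. For example, when $\Sigma=\mathbb R^d$, a minimizer exists if $q\le-1$ far out in a single open cone, however narrow.

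## 4. Supplement: weakly admissible fields

Theorem 1(ii) leaves the compactness of the support open when $L=-1$. The next result is proved in [1] using weak balayage, signed equilibrium measures and a Riesz version of de La Vallée Poussin's theorem. It also follows directly from (3).

Identify $\mathbb R^d$ with $\mathbb R^d\times\{0\}\subset\mathbb R^{d+1}$, and write $y=(y',h)\in\mathbb R^d\times\mathbb R$.

**Theorem 5** ([1, Theorem 2.10]). *Let $\Sigma=\mathbb R^d$ and $\alpha=d-s\le2$. Let $Q=U^\nu$, where $\nu$ is a signed measure of total mass $-1$ with compact support in $\mathbb R^{d+1}\setminus\mathbb R^d$. If $M=\int|h|^\alpha d\nu(y)>0$, then a minimizer exists, and every minimizer has compact support.*

*Proof.* By scaling, $\mathbb R^d$ is not thin. Also $Q(\infty)=0$ and $q(x)\to-1$, so Theorem 1(i) gives existence. Let $\mu$ be a minimizer.

Below we exhibit a probability measure $\gamma$ on $\mathbb R^d$ and a constant $a>0$ such that $u=U^\gamma$, viewed as a function on $\mathbb R^{d+1}$, satisfies
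$$u\le u(0)<\infty,\qquad \lim_{R\to\infty}R^\alpha\big(u(0)-u(y/R)\big)=a|h|^\alpha,\tag{5}$$
with bounded convergence on compact sets.

Given such a $\gamma$, apply (3) to its image under $x\mapsto Rx$, whose potential is $R^{-s}u(\cdot/R)$. Since $\mu$ has mass $1$ and $\nu$ has mass $-1$,
$$R^sF\le\int u(x/R)\,d\mu+\int u(y/R)\,d\nu\le-\int\big(u(0)-u(y/R)\big)\,d\nu=-R^{-\alpha}\big(aM+o(1)\big).$$
Thus $F<0$. By (4), the support of $\mu$ lies in the bounded set $\{Q\le F\}$. It remains to find $\gamma$.

*Case $\alpha=2$.* Take the uniform probability measure on the unit sphere of $\mathbb R^d$. By Newton's theorem, $u(y)\le u(y',0)=\min(1,|y'|^{-s})$. Near $0$ the function $u$ is smooth and even in $h$, and $u(0,h)=(1+h^2)^{-s/2}$. Hence $u(y)=1-\frac s2h^2+O(|y|^3)$, which gives (5).

*Case $\alpha<2$.* Take $d\gamma=\pi^{-d/2}e^{-|x|^2}dx$. The identity $\Gamma(s/2)|z|^{-s}=\int_0^\infty t^{s/2-1}e^{-t|z|^2}dt$ gives
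$$\Gamma(s/2)\,u(y)=\int_0^\infty\frac{t^{s/2-1}}{(1+t)^{d/2}}\exp\Big(-\frac{t|y'|^2}{1+t}-th^2\Big)dt .$$
So $u\le u(0)<\infty$. Substituting $t=R^2r$,
$$\Gamma(s/2)\,R^\alpha\big(u(0)-u(y/R)\big)=\int_0^\infty\frac{r^{s/2-1}}{(R^{-2}+r)^{d/2}}\Big[1-\exp\Big(-\frac{r|y'|^2}{1+R^2r}-rh^2\Big)\Big]dr .$$
The integrand is at most $r^{-1-\alpha/2}\min(1,r|y|^2)$, whose integral is a finite multiple of $|y|^\alpha$. By dominated convergence, the right side tends to $\int_0^\infty r^{-1-\alpha/2}(1-e^{-rh^2})\,dr$. This is a positive multiple of $|h|^\alpha$, which proves (5). ∎

**Remark 6.** Compact support of $\nu$ is the setting announced in the introduction of [1], although it is not repeated in [1, Theorem 2.10]. Some such restriction is necessary.

Take $s=d-1$ and $e=(0,1)\in\mathbb R^d\times\mathbb R$, and let $\rho$ be the harmonic measure at $e$ of the half-space $\{h>1/4\}$. For $x\in\mathbb R^d$, the function $y\mapsto|x-y|^{1-d}$ is bounded and harmonic in that half-space, so $U^\rho=U^{\delta_e}$ on $\mathbb R^d$. The measure $\nu=\delta_e-2\rho$ has mass $-1$ and $M=1/2$. But its field is $-U^{\delta_e}$, whose minimizer has support $\mathbb R^d$ [1, Section 4.2, case (i)].
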